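\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Embedding graphs of small degree in finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazebnik, Mellinger and Vega proved that finite affine and projective planes contain cycles of all possible lengths. We show that, in a plane of large order $q$, cycles can be replaced by arbitrary graphs of maximum degree at most $c\ln q/\ln\ln q$: such a graph embeds if and only if the plane has enough points for its vertices and enough lines for its edges. This fails for maximum degree $21\ln q$. If a fixed fraction of the points and lines may be left unused, we reach the optimal order $\ln q$. We also prove the conjecture of the same authors on cycles in generalized polygons for all but finitely many polygons.
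\end{abstract}

\maketitle

\section{Introduction}

This paper is about drawing graphs in finite planes so that different edges lie on different lines. We begin by fixing terminology.

Graphs are finite and simple. We write $v(G)$, $e(G)$ and $\Delta(G)$ for the order, size and maximum degree of $G$. Throughout, $\Pi$ is an arbitrary affine or projective plane of order $q$, with $N$ points and $M$ lines. Thus $(N,M)=(q^2,q^2+q)$ in the affine case, and $N=M=q^2+q+1$ in the projective case. Points and lines are both called \emph{elements}, and $xy$ is the line through the points $x$ and $y$. As in \cite{LMV}, an \emph{embedding} of $G$ in a point-line geometry is an injective, incidence-preserving map that sends vertices to points and edges to lines. We write $G\hookrightarrow\Pi$ if $G$ has an embedding in $\Pi$.

The \emph{Levi graph} of a geometry is its point-line incidence graph. The cycle $C_k$ embeds in the geometry exactly when the Levi graph has a $2k$-cycle. A \emph{generalized $n$-gon of order $s$} is a geometry whose Levi graph is $(s+1)$-regular, with diameter $n$ and girth $2n$. For $n=3$ and $s\ge2$ these are the projective planes.

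If $G\hookrightarrow\Pi$, then $v(G)\le N$ and $e(G)\le M$. This suggests the following question.

\medskip
\noindent\textbf{Problem 1.} \emph{For which graphs are these two conditions sufficient?}
\medskip

Lazebnik, Mellinger and Vega \cite{LMV} proved that they are sufficient for cycles. Later papers treated other particular families: wheels and gears \cite{PVW}, complete and complete bipartite graphs \cite{MVV}, and cycles in projective spaces \cite{AHKV}. For general graphs, \cite{MVV} gives an embedding in a projective plane when $\binom{v(G)}2\le q$.

If each pair of points is colored by its line, an embedding is a rainbow copy of $G$ in $K_N$. B\"ottcher, Kohayakawa and Procacci \cite{BKP} find such copies when every color appears at most $N/(51\Delta(G)^2)$ times, but here every color appears about $N/2$ times. Ehard, Glock and Joos \cite{EGJ} allow color classes of almost optimal size. However, they need spare colors, and they need each color class to have bounded degree, while ours are cliques on at least $q$ vertices.

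It was also conjectured in \cite{LMV} that, for $s\ge2$ and $n\ge3$, a generalized $n$-gon of order $s$ contains cycles of all possible lengths. Hamiltonicity of sparse expanders has since been established by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} and, in the bipartite case, by Brada\v c and Janzer \cite{BJ}. The latter result gives the longest cycle in the conjecture when $s$ is large.

\medskip
We prove four theorems. In them, $q_0$ and $s_0$ are absolute constants.

\begin{theorem}\label{main}
Let $q\ge q_0$ and $\Delta(G)\le \dfrac{\ln q}{2500\ln\ln q}$. Then $G\hookrightarrow\Pi$ if and only if $v(G)\le N$ and $e(G)\le M$.
\end{theorem}

For example, the points and lines of a large projective plane can be partitioned into polygons of any prescribed lengths $k_i\ge3$ with $\sum k_i=q^2+q+1$. The theorem also covers spanning trees of bounded degree, and graphs of bounded degree that use every line.

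\begin{theorem}\label{almost}
Let $q\ge q_0$ and $0<\varepsilon<1$. If $v(G),e(G)\le(1-\varepsilon)q^2$ and $\Delta(G)\le\dfrac{\ln q}{200\ln(16/\varepsilon)}$, then $G\hookrightarrow\Pi$.
\end{theorem}

\begin{theorem}\label{sharp}
Fix $0<\eta\le1$. If $q$ is large enough, there is a graph $G$ with $v(G)\le q^2/\ln q$, $e(G)\le\eta q^2$ and $\Delta(G)\le 21\eta^{-1}\ln q$ that does not embed in $\Pi$.
\end{theorem}

\begin{theorem}\label{polygons}
Let $\mathcal G$ be a generalized $n$-gon of order $s\ge s_0$, where $n\ge3$. Then $C_k\hookrightarrow\mathcal G$ whenever $n\le k\le s^{n-1}+\dots+s+1$.
\end{theorem}

By Theorem \ref{sharp}, the degree bound in Theorem \ref{almost} has the optimal order for each fixed $\varepsilon$, and the bound in Theorem \ref{main} is within a factor $O(\ln\ln q)$ of optimal. We do not close this gap. Unlike the constructions in \cite{LMV}, our proofs need the order to be large, so the conjecture is left open for $s<s_0$.

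We use random greedy embedding, as in the blow-up lemma \cite{KSS}, and the absorption method \cite{RRS} in the form due to Montgomery \cite{Mon}. The main steps specific to planes are Lemma \ref{blocked} and Construction \ref{selector}. The union bound over small samples in Lemma \ref{blocked} is in the spirit of the fingerprints of Kleitman and Winston \cite{KW}. Theorem \ref{polygons} is independent of the other three, and its main ingredient is the theorem of \cite{BJ}.

The Chernoff and bounded differences inequalities may be found in \cite[Chapter 2]{JLR}. Our random processes are allowed to stop early, by any rule that depends on their history. We will often apply the following standard estimate to them.

\begin{remark}\label{mart}
Suppose that step $i$ of a finite random process determines $\xi_i\in\{0,1\}$, and that $\sum_i\Pr(\xi_i=1\mid\text{earlier steps})\le\mu$ always holds. The usual supermartingale argument gives $\mathbb E\exp(\sum\xi_i)\le\exp((\mathrm e-1)\mu)$. Hence
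\[
\Pr\Big(\sum\xi_i\ge t\Big)\le\exp(-t/2)\qquad\text{for all }t\ge4\mu.
\]
\end{remark}

\section{Almost Spanning Graphs in Finite Planes}

From now on $q$ is large and $\Lambda=\ln q$. We fix an integer $\Delta\ge1$ and numbers $0<p\le\rho\le1/4$ such that
\begin{equation}\label{par}
(p/4)^{\Delta+1}\ge q^{-0.01}.
\end{equation}
Then $\Delta\le\Lambda$, $p^2\ge16q^{-0.01}$ and $\rho^{2\Delta+1}\ge q^{-0.02}$. All estimates below are uniform in these parameters.

For a set $S$ of elements and a set $Y$ of points, let $C_S(Y)$ be the set of points $x\in S\setminus Y$ such that the lines $xy$, $y\in Y$, are distinct and belong to $S$.

We place the vertices of a graph one at a time. Let $Y(u)$ be the set of images of the neighbors of $u$ that are placed before $u$. Placing $u$ at $x$ \emph{uses} $x$ and the lines $xy$, $y\in Y(u)$. If $S$ consists of unused elements, then any point of $C_S(Y(u))$ is a valid place for $u$. We first set aside a reserve of elements.

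\begin{lemma}\label{reserve}
There is a set $R$ of elements, whose numbers of points and of lines both lie between $\rho q^2/2$ and $2\rho q^2$, such that:
\begin{enumerate}
\item[(R1)] every element is incident with between $\rho q/2$ and $2\rho q$ elements of $R$;
\item[(R2)] $\frac12\rho^{|Y|+1}q^2\le|C_R(Y)|\le\frac32\rho^{|Y|+1}q^2$ whenever $|Y|\le2\Delta$;
\item[(R3)] $|C_R(Y)\cap\ell|\le2\rho^{|Y|}q$ whenever $|Y|\le\Delta$ and $\ell$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each element in $R$ independently with probability $\rho$. Chernoff's inequality gives (R1) and the size bounds with probability $1-o(1)$.

The mean of $|C_R(Y)|$ is $\rho^{|Y|+1}(N-O(\Delta^2q))$. The trial for a point changes $|C_R(Y)|$ by at most $1$. Only $O(\Delta q)$ lines matter, and each changes it by at most $q+1$. So a deviation of $q^{1.9}$ has probability $\exp(-\Omega(q^{0.8}/\Delta))$.

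If $\ell$ contains two points of $Y$, then $C_R(Y)\cap\ell$ is empty. Otherwise it lies in $(C_R(Y\setminus\ell)\cap\ell)\setminus Y$. The size of this set has mean at most $(q+1)\rho^{|Y|}$, and depends on $O(\Delta q)$ trials, each with effect at most $1$. A deviation of $q^{0.9}$ has probability $\exp(-\Omega(q^{0.8}/\Delta))$.

There are only $\exp(O(\Lambda^2))$ choices of $Y$ and $\ell$, so (R2) and (R3) follow.
\end{proof}

\begin{definition}
Fix such a set $R$, and let $R'$ be its currently unused part. A \emph{reserve move} places a vertex $u$ at a uniformly random point
\begin{enumerate}
\item[(I)] of $C_{R'}(Y(u))$, or
\item[(II)] of $R'$ on a specified unused line $\ell\notin R$.
\end{enumerate}
Moves of type II are made only in consecutive pairs. A pair puts the two ends of an edge on $\ell$, before any other neighbor of either end is placed.
\end{definition}

\begin{lemma}\label{moves}
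Suppose that a process embedding a graph of maximum degree at most $\Delta$ uses elements of $R$ only in reserve moves, and calls for at most $\rho^2q^2/\Lambda^4$ such moves. With probability $1-o(1)$, every move of type I that is called for has at least $q^{1.98}$ choices, and every move of type II is possible.
\end{lemma}

\begin{proof}
Stop as soon as one of the following fails:
\begin{enumerate}
\item[(a)] each element is incident with at most $\rho q/\Lambda^2$ used elements of $R$;
\item[(b)] for $|Y|\le\Delta$, at most a quarter of the points of $C_R(Y)$ are used.
\end{enumerate}
By (a) and (R3), used lines remove at most $\Delta(\rho q/\Lambda^2)\cdot2\rho^{|Y|}q\le|C_R(Y)|/4$ points from $C_R(Y)$. So, until we stop, a move of type I has at least $\rho^{|Y(u)|+1}q^2/4\ge q^{1.98}$ choices. By (R1), a move of type II has at least $\rho q/4$. It remains to show that we are unlikely to stop.

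By (R3), a reserve move lands on a given line with probability at most $8/(\rho q)$, apart from at most two moves of type II that specify this line. Now fix a point $z$. At most $\Delta$ used lines through $z$ belong to edges at a vertex placed at $z$. Any other used line of $R$ through $z$ comes from a move of type I that lands on a line $zy$ with $y\in Y(u)\setminus\{z\}$, and each move gives at most one such line. Thus Remark \ref{mart}, with $\mu=8\rho q/\Lambda^3$ and $t=\rho q/(2\Lambda^2)$, and a union bound show that (a) fails with probability $o(1)$.

For (b), fix $Y$. At most $\Delta^2$ moves have $Y(u)\cap Y\ne\emptyset$. If $Y'=Y(u)$ is disjoint from $Y$, then $C_R(Y)\cap C_R(Y')$ is covered by $C_R(Y\cup Y')$ and at most $\Delta^2$ lines. So it has at most $2\rho^{|Y|+|Y'|+1}q^2$ points, and such a move of type I lands in $C_R(Y)$ with probability at most $8\rho^{|Y|}$. By (R3), a move of type II does so with probability at most $8\rho^{|Y|-1}$. Apply Remark \ref{mart} with $\mu=8\rho^{|Y|+1}q^2/\Lambda^4$ and $t=\rho^{|Y|+1}q^2/10$, and take a union bound over $Y$.
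\end{proof}

The next lemma shows that the reserve is seldom needed. It holds for all large sets $S$ at once, so we will not have to track which elements are unused.

\begin{lemma}\label{blocked}
Let a graph have at most $N$ vertices and maximum degree at most $\Delta$. Suppose that its vertices are placed one at a time, and that, given the history, each goes to any given point with probability at most $q^{-1.98}$. With probability $1-o(1)$, the following holds. For every set $S$ with at least $pq^2$ points and at least $pq^2$ lines, fewer than $q^{1.8}$ placed vertices $u$ satisfy $|C_S(Y(u))|<q^{1.98}$.
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt q\rceil$ and $g=\lceil pq/2\rceil$, and let $\kappa\in\{q,q+1\}$ be the size of a line. A \emph{sample} is a set $X$ of $r$ points together with $g$ chosen lines through each $x\in X$. Say that $x$ \emph{sees} a point $y\neq x$ if $xy$ is one of the lines chosen at $x$. There are at most $(N2^{q+1})^r=\exp(O(q^{1.5}))$ samples.

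Fix a sample, and let $A\subseteq X$ with $|A|\ge q^{0.49}$. Call a point \emph{poor for $A$} if fewer than $p|A|/4$ points of $A$ see it. Each $x\in X$ sees a uniformly random point with probability
\[
\alpha=g(\kappa-1)/N=(1+O(1/q))g/q\ge p/3.
\]
Two points of $X$ both see it with probability at most $(g^2+q+1)/N\le\alpha^2+O(1/q)$. Hence the number of points of $A$ that see it has variance at most $2|A|$. By Chebyshev's inequality, the proportion of poor points is at most $288/(p^2|A|)\le18q^{-0.48}$.

For an unplaced vertex $u$, let $A(u)$ be the set of points of $X$ that see the images of all placed neighbors of $u$. Call a vertex \emph{bad} if it is placed at a point that is poor for $A(u)$, for some unplaced neighbor $u$ with $|A(u)|\ge q^{0.49}$. The conditional probability of this is at most $18\Delta q^{-0.48}Nq^{-1.98}\le q^{-0.4}$. By Remark \ref{mart} and a union bound, with probability $1-o(1)$ every sample has fewer than $q^{1.7}$ bad vertices. Assume that this is so. Since $(p/4)^\Delta r\ge q^{0.49}$, a vertex $u$ with no bad neighbor satisfies
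\begin{equation}\label{seen}
|A(u)|\ge(p/4)^\Delta r
\end{equation}
when its turn comes.

Now take any $S$ as in the statement. Let $F$ be its set of lines, and let $B$ be the set of placed vertices with $|C_S(Y(u))|<q^{1.98}$. Let $d(x)$ count the lines of $F$ through $x$. Its average over all points is $\bar d=\kappa|F|/N\ge0.9pq$. Two lines share at most one point, and $N\le\kappa^2$, so
\[
\sum_xd(x)^2\le|F|^2+\kappa|F|\le N\bar d^{\,2}+N\bar d.
\]
Thus $d(x)$ has variance at most $\bar d$, and only $O(q/p)$ points have $d(x)<g$. The set $X^*$ of points of $S$ with $d(x)\ge g$ therefore has size at least $pq^2/2$.

For $u\in B$, let $D(u)$ be the set of $x\in X^*\setminus Y(u)$ with $xy\in F$ for all $y\in Y(u)$. Then $|D(u)|\le|C_S(Y(u))|+\Delta^2(q+1)\le2q^{1.98}$. For a random $r$-subset $X$ of $X^*$, condition \eqref{par} gives
\[
\mathbb E|X\cap D(u)|\le4q^{-0.02}r/p\le q^{-0.01}(p/4)^\Delta r.
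\]
So there is an $X$ with $|X\cap D(u)|<(p/4)^\Delta r$ for at least half of the vertices $u\in B$. Make $X$ a sample by choosing $g$ lines of $F$ at each of its points. Then $A(u)\subseteq X\cap D(u)$ when $u$ is placed, so these vertices violate \eqref{seen}, and each has a bad neighbor. Hence $|B|\le2\Delta q^{1.7}<q^{1.8}$.
\end{proof}

\begin{construction}\label{greedy}
Let $S$ be a set of elements disjoint from $R$, and let $S'$ be its currently unused part. Take the vertices to be placed in any order. If $|C_{S'}(Y(u))|\ge q^{1.98}$, place $u$ uniformly at random in this set. Otherwise call $u$ \emph{blocked}, and place it by a reserve move of type I. The construction stops and fails if this move has fewer than $q^{1.98}$ choices, or once $\lceil q^{1.8}\rceil$ blocked vertices have been placed.
\end{construction}

\begin{proof}[Proof of Theorem \ref{almost}]
We may assume that $\Delta=\Delta(G)\ge1$. Take $p=\rho=\varepsilon/4$. Then $(p/4)^{\Delta+1}\ge(\varepsilon/16)^{2\Delta}\ge q^{-0.01}$. Run Construction \ref{greedy} on $G$, with $S$ the complement of $R$. By Lemma \ref{moves}, the first kind of failure has probability $o(1)$.

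When the construction ends, $S'$ still has at least $pq^2$ points and $pq^2$ lines. As $S'$ only shrinks, every blocked vertex satisfies $|C_{S'}(Y(u))|<q^{1.98}$ for this final set $S'$. By Lemma \ref{blocked}, the second kind of failure also has probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $b=\lfloor\eta q^2\rfloor$, $v=\lfloor\eta^2q^2/(5\Lambda)\rfloor$ and $Q=\binom v2$. Let $G$ be a uniformly random graph with $b$ edges on $v$ labeled vertices. Each degree is hypergeometric with mean $(10+o(1))\Lambda/\eta$, and it exceeds twice its mean with probability at most $q^{-3}$. So $\Delta(G)\le21\Lambda/\eta$ with probability $1-o(1)$.

A fixed injection of the vertices into the points divides the $Q$ pairs into $M$ classes, one for each line. By Maclaurin's inequality, at most $\binom Mb(Q/M)^b$ sets of $b$ pairs meet each class at most once. So the injection gives an embedding of $G$ with probability at most
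\[
\frac{\binom Mb(Q/M)^b}{\binom Qb}=\prod_{i<b}\frac{1-i/M}{1-i/Q}\le\exp\Big(-\frac{b(b-1)}{2M}+\frac{b^2}Q\Big)=\exp\big(-(\tfrac12-o(1))\eta^2q^2\big).
\]
There are at most $N^v=\exp((\frac25+o(1))\eta^2q^2)$ injections. Thus, with probability $1-o(1)$, none of them gives an embedding.
\end{proof}

\section{Spanning Graphs in Finite Planes}

To use every point and every line, we first embed a small part of $G$ in a flexible way. At the end, this part will take up exactly what is left of $R$. In this section
\[
\Delta=\Big\lfloor\frac{\Lambda}{2500\ln\Lambda}\Big\rfloor,\qquad\rho=\Lambda^{-7},\qquad p=\Lambda^{-20},\qquad a=\lceil pq^2\rceil.
\]
Condition \eqref{par} holds, and we fix $R$ as in Lemma \ref{reserve}.

Let $\Delta(G)\le\Delta$, $v(G)\le N$ and $e(G)\le M$. Add isolated vertices until $v(G)=N$. While $e(G)<M$, at least $N/2$ vertices have degree less than $\Delta$, and we can join two nonadjacent ones. So we may also assume that $e(G)=M$.

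Greedily choose at least $M/(2\Delta^4)$ edges so that ends of different chosen edges are at distance at least $4$. Call $3a$ of them \emph{final edges}. Let $T$ consist of the ends of the final edges and all their neighbors, and let $e_T$ be the number of edges that meet $T$. Put
\[
h_1=|T|-a,\qquad h_2=e_T-a.
\]
Then $0\le h_1,h_2\le6\Delta^2a\le\rho q^2/2$. Take one end of each remaining chosen edge. Among these vertices there is a set $W$, with $|W|\ge q^2/(4\Lambda^5)$, whose members all have the same degree $d\ge1$. The closed neighborhoods of the vertices of $W$ are disjoint, and no edge joins two of them. No vertex of $T$ is within distance $2$ of $W$.

\begin{definition}
Initially the elements of $R$ are \emph{marked}. We mark further elements by three kinds of \emph{operations}. Each of the sets $Y$ and $Z_i$ below consists of $O(\Delta)$ marked points.
\begin{enumerate}
\item[(A)] Given $Y$, choose a point $x$. Mark $x$ and the lines $xy$, $y\in Y$.
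\item[(B)] Given $Y$ and a marked line $\ell$ that misses $Y$, choose $x$ on $\ell$. Mark $x$ and the lines $xy$, $y\in Y$.
\item[(C)] Let $o,y$ be distinct marked points with $oy$ marked. Let $b_1,\dots,b_K$, where $K\le100$, be distinct marked lines through $y$, other than $oy$. For each $i$, let $Z_i$ avoid $o$ and $b_i$, and let all lines joining two points of $Z_i\cup\{o\}$ be marked. Choose a line $c$ through $o$. Mark $c$, the points $z_i=c\cap b_i$, and the lines $z_iz$, $z\in Z_i$.
\end{enumerate}
A choice is \emph{admissible} if the listed elements exist, are distinct, and were not marked before. Each operation makes a uniformly random admissible choice. In (A) and (B) we say that $x$ is \emph{joined} to $Y$.

The \emph{anchor} of $xy$ is $y$, and in (B) the anchor of $x$ is $\ell$. In (C), the anchors of $c$, $z_i$ and $z_iz$ are $o$, $b_i$ and $z$, respectively.
\end{definition}

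\begin{lemma}\label{ops}
Suppose that $O(q^2/\Lambda^4)$ operations are called for, and that each element is an anchor $O(\Delta^2)$ times. With probability $1-o(1)$, every operation (A) has at least $q^2/2$ admissible choices, and every operation (B) or (C) has at least $q/2$.
\end{lemma}

\begin{proof}
Stop if some element becomes incident with more than $q/\Lambda^2$ marked elements. Until then, an operation (A) has only $O(\Delta q^2/\Lambda^2+\Delta^2q)$ inadmissible choices.

In (B) and (C), each listed element is incident with its anchor and depends injectively on the choice made. So only $O(\Delta q/\Lambda^2)$ choices give an element that is already marked. In (B), a further $O(\Delta^2)$ choices make two lines coincide. In (C), at most $K$ lines $c$ are parallel to some $b_i$, and every coincidence forces a listed element to be already marked. Indeed, let $i\ne k$. If $z_i=z_k$, then $c=oy$. Otherwise, if $z_iz$ equals $c$ or $z_kz'$, then $c=oz$. Finally, if $z_iz=z_iz'$ with $z\ne z'$, then this line is $zz'$. So the stated bounds hold until we stop.

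Fix an element $f$. A newly marked element whose anchor is not $f$ is incident with $f$ with probability at most $3/q$. In (A), this is because $x$ would have to lie on one particular line. In (B) and (C), it is because at most one element is incident with both $f$ and the anchor. Apply Remark \ref{mart} separately to each of the $O(\Delta)$ positions in the list of elements marked by an operation. With probability $1-\exp(-\Omega(q/\Lambda^4))$, the number of marked elements incident with $f$ stays below
\[
2\rho q+O(\Delta^2)+O(\Delta q/\Lambda^4)<q/\Lambda^2.
\]
A union bound over $f$ completes the proof.
\end{proof}

Let $\ell_1,\dots,\ell_K$ be distinct marked lines, where $1\le K\le100$. A \emph{selector} for these lines consists of some vertices of $W$, and $K$ embeddings, called \emph{states}, of the graph induced by these vertices and their neighbors. The states must agree on the neighbors. The image of state $i$ must consist of $\ell_i$ and a set of elements that does not depend on $i$.

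\begin{construction}\label{selector}
Suppose first that $\ell_1,\dots,\ell_K$ pass through a marked point $o$, which is set aside for this selector. Take new vertices $w_0,w_1,\dots,w_K$ of $W$.
\begin{enumerate}
\item Choose $y_1,\dots,y_d$ by (A), joining each to $o$ and to its predecessors.
\item For each $i$, choose $z_{i1}$ on $\ell_i$ by (B), joined to $y_1$. Then choose $x_i$ on $y_1z_{i1}$ by (B), joined to $y_2,\dots,y_d$.
\item For $j=2,\dots,d$, apply (C) with $y=y_j$, $b_i=x_iy_j$ and $Z_i=\{z_{i1},\dots,z_{i,j-1}\}$. This gives a line $c_j$ through $o$ and points $z_{ij}=c_j\cap x_iy_j$.
\end{enumerate}
The operations apply because each new line differs from all lines marked earlier. This gives $y_1\notin\ell_i$, $y_j\notin y_1z_{i1}$ for $j\ge2$, and $o\notin x_iy_j$. Also, for $j'<j$ the point $z_{ij'}$ is not on $x_iy_j$, since it lies on $x_iy_{j'}$ and differs from $x_i$.

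Map the neighbors of $w_0$ to $y_1,\dots,y_d$, and those of $w_i$ to $z_{i1},\dots,z_{id}$. Edges inside these neighborhoods go to distinct newly marked lines. State $i$ is given by
\[
w_0\mapsto x_i,\qquad w_i\mapsto o,\qquad w_k\mapsto x_k\quad(k\ne0,i).
\]
These vertices always occupy $o,x_1,\dots,x_K$. The edges at $w_0$ use the lines $x_iy_j$. For $k\neq0,i$, the edges at $w_k$ use the lines $x_kz_{kj}=x_ky_j$. The edges at $w_i$ use $\ell_i,c_2,\dots,c_d$. So only $\ell_i$ depends on the state, and we have a selector.

Now let $\ell_1,\dots,\ell_K$ be arbitrary. Choose $o_i$ on $\ell_i$ by (B) for each $i$. Then choose $o$ by (A), joined to $o_1,\dots,o_K$, and put $m_i=oo_i$. Build a selector for $m_1,\dots,m_K$ at $o$, and a selector for $m_k,\ell_k$ at each $o_k$. In state $i$, the selector at $o$ takes $m_i$, the one at $o_i$ takes $\ell_i$, and the one at $o_k$ takes $m_k$ for $k\ne i$. Together they form a selector for $\ell_1,\dots,\ell_K$. It needs at most $401$ vertices of $W$ and $O(\Delta)$ operations. Apart from the selected line, it uses only elements marked during its own construction.
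\end{construction}

We combine selectors by means of a lemma of Montgomery \cite{Mon}. It states that, for every large $r$, there is a bipartite graph of maximum degree at most $100$, with classes $A$ and $Z_0\cup Z$, where $|A|=3r$ and $|Z_0|=|Z|=2r$, which has a perfect matching after the deletion of any $r$ vertices of $Z$.

Given $0\le h\le r$, delete $r-h$ vertices of $Z$ and call $r$ of its other vertices \emph{flexible}. We call the result an \emph{$(r,h)$-template}. Its classes $A$ and $B$ have sizes $3r$ and $3r+h$, and it has a perfect matching after the deletion of any $h$ flexible vertices.

\begin{construction}\label{absorber}
Let $r_1$ be the number of points of $R$, and take an $(r_1,h_1)$-template $(A_1,B_1)$. Identify its flexible vertices with the points of $R$, and the rest of $B_1$ with new points obtained by (A). For each vertex of $A_1$, with neighbors $x_1,\dots,x_K\in B_1$, take a new vertex $w\in W$. Choose $y_1,\dots,y_d$ by (A), joining each to $x_1,\dots,x_K$ and to its predecessors, and map the neighbors of $w$ to these points. Later, $w$ will go to one of the $x_i$. Call the lines $x_iy_j$ \emph{optional}.

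Let $r_2$ be the number of lines that are optional or belong to $R$. Then $h_2+3r_1d\le r_2=O(\Delta\rho q^2)$. Take an $(r_2,h_2+3r_1d)$-template $(A_2,B_2)$. Identify its flexible vertices with these $r_2$ lines, and the rest of $B_2$ with new lines, each obtained by two operations (A). For each vertex of $A_2$, build a selector for its neighbors in $B_2$.

Let $W_0$ be the set of vertices taken from $W$, and let $G_0$ be the graph induced by $W_0$ and its neighbors. Finally, place each vertex at distance exactly $2$ from $W_0$ by (A), joining it to the images of its placed neighbors.
\end{construction}

This construction takes $O(\Delta\rho q^2)=O(q^2/\Lambda^6)$ vertices from $W$, so $W$ is large enough. It calls for $O(\Delta^3\rho q^2)=O(q^2/\Lambda^4)$ operations. As the templates have bounded degree, each element is an anchor $O(\Delta^2)$ times. We stop if an operation has fewer choices than stated in Lemma \ref{ops}; this happens with probability $o(1)$.

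\begin{lemma}\label{absorb}
If Construction \ref{absorber} is completed, there is a set $U\supseteq R$ of elements with the following property. For every $H\subseteq R$ with exactly $h_1$ points and $h_2$ lines, $G_0$ has an embedding with image $U\setminus H$, in which the neighbors of $W_0$ keep their assigned places. The last step of the construction uses no element of $U$.
\end{lemma}

\begin{proof}
Use a perfect matching between $A_1$ and $B_1\setminus H$ to place the vertices of $W_0$ that correspond to $A_1$. They occupy $B_1\setminus H$, and their edges use a set $H'$ of exactly $3r_1d$ optional lines. Next, use a perfect matching between $A_2$ and $B_2\setminus(H\cup H')$ to choose the states of the selectors.

This embeds $G_0$. The image consists of $(B_1\cup B_2)\setminus H$ and a set $U_0$, disjoint from $B_1\cup B_2$, that does not depend on $H$. Take $U=B_1\cup B_2\cup U_0$. All of $U$ is marked before the last step of the construction.
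\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are clearly necessary. For the converse, carry out Construction \ref{absorber}, and let $S$ be the complement of $U$. By Lemma \ref{absorb}, $U$ has $v(G_0)+h_1$ points and $e(G_0)+h_2$ lines. So $S$ has exactly
\begin{equation}\label{count}
v(G)-v(G_0)-|T|+a\ \text{ points},\qquad e(G)-e(G_0)-e_T+a\ \text{ lines}.
\end{equation}

Apply Construction \ref{greedy} to the unplaced vertices outside $W_0\cup T$. By \eqref{count}, at least $a$ points and $a$ lines of $S$ stay unused. Every vertex of $G-V(G_0)-T$ is placed uniformly among at least $q^{1.98}$ choices, either now or in the last step of Construction \ref{absorber}. So Lemma \ref{blocked} applies to this subgraph. The vertices placed now have no neighbors in $G_0$, so their sets $Y(u)$ are the same in the subgraph as in $G$. As in the proof of Theorem \ref{almost}, Construction \ref{greedy} succeeds with probability $1-o(1)$.

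Fewer than $q^{1.8}$ vertices were blocked. By \eqref{count}, the number of unused elements of $S$ is now at most $2a+(\Delta+1)q^{1.8}\le3a$. Give each of them its own final edge. If the element is a point, place one end of the edge there. If it is a line, place both ends on it by moves of type II. This is valid because no other neighbor of these ends has been placed. Then place the rest of $T$ by moves of type I. The total number of reserve moves is at most $q^{1.8}+6\Delta a\le\rho^2q^2/\Lambda^4$. By Lemma \ref{moves}, applied to the whole process on $G-W_0$, all of them are possible with probability $1-o(1)$.

The vertices and edges outside $G_0$ now occupy all of $S$ and a set $H\subseteq R$. By \eqref{count}, $H$ has exactly $h_1$ points and $h_2$ lines. Lemma \ref{absorb} embeds $G_0$ on the remaining elements without moving the neighbors of $W_0$. This completes an embedding of $G$.
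\end{proof}

\section{Cycles in Generalized Polygons}

In this section $\Gamma$ is the Levi graph of a generalized $n$-gon of large order $s$, with $n\ge3$. Each class of $\Gamma$ has $N=s^{n-1}+\dots+s+1$ vertices. By the theorem of Feit and Higman \cite{FH}, $n\in\{3,4,6\}$. The eigenvalues of $\Gamma$ other than $\pm(s+1)$ have absolute value at most $\sqrt{3s}$; see \cite[Section 6.5]{BCN}. So, for sets $X,Y$ in different classes, the expander mixing lemma gives
\begin{equation}\label{mix}
e(X,Y)\le\frac{s+1}N|X||Y|+2\sqrt{s|X||Y|}.
\end{equation}

We use the following theorem of Brada\v c and Janzer \cite{BJ}. Let $H$ be a bipartite $r$-regular graph of sufficiently large order $m$, in which at least $\gamma r|X|$ edges leave every set $X$ of at most $2m/3$ vertices. If $r>(\gamma^{-1}\ln m)^{10^8}$, then $H$ is hamiltonian.

\begin{lemma}\label{paths}
Any two vertices $u,v$ in different classes of $\Gamma$ are joined by at least $s/11$ internally disjoint paths of length $2n-1$.
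\end{lemma}

\begin{proof}
Such a path has at most $10$ internal vertices. So it suffices to find one that avoids a given set $Z$ of at most $s-2$ vertices other than $u$ and $v$.

A vertex at distance $i$ from $v$, where $1\le i<n$, has $s$ neighbors at distance $i+1$. A vertex at distance $n$ has all its neighbors at distance $n-1$, and is joined to $v$ by $s+1$ internally disjoint paths of length $n$. Walk $n-1$ steps from $u$, avoiding $Z$, never reversing the last step, and moving away from $v$ whenever the distance is less than $n$. Since the distance from $u$ to $v$ is odd, we end at distance $n$ from $v$. One of the $s+1$ paths from there to $v$ avoids $Z$ and does not reverse the last step. The resulting walk has no reversals and is shorter than the girth, so it is a path.
\end{proof}

\begin{lemma}\label{long}
If $N/3\le k\le N$, then $\Gamma$ has a $2k$-cycle. If also $k\le N/2$, the cycle can be chosen so that any two vertices in different classes are joined by a path of length $2n-1$ with no internal vertex on the cycle.
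\end{lemma}

\begin{proof}
Put $D=(s+1)k/N$ and $\delta=s^{-1/4}$. Keep each vertex independently with probability $k/N$. Since $k$ is a mode of the binomial distribution involved, exactly $k$ vertices are kept in each class with probability at least $(N+1)^{-2}$. With probability $1-\exp(-\Omega(\sqrt s))$, every vertex has between $(1-\delta)D$ and $(1+\delta)D$ kept neighbors. If $k\le N/2$, the probability that, for some pair, every path from Lemma \ref{paths} has a kept internal vertex is at most $N^2(1-2^{-10})^{s/11}$. As $N\le2s^5$, some outcome has all the desired properties. Let $A$ and $B$ be its kept sets. It suffices to show that $\Gamma[A\cup B]$ is hamiltonian.

Let $r=\lfloor(1-20\delta)D\rfloor$. By the max-flow min-cut theorem, $\Gamma[A\cup B]$ has an $r$-regular spanning subgraph if $e(X,Y)\ge r(|X|+|Y|-k)$ for all $X\subseteq A$ and $Y\subseteq B$. Put $Y'=B\setminus Y$, so that the right side is $r(|X|-|Y'|)$. By symmetry, and omitting the trivial case, we may assume that $|Y'|<|X|\le|Y|$. Then $|Y'|<k/2$. If $|Y'|\le0.9|X|$, we have
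\[
e(X,Y)\ge(1-\delta)D|X|-(1+\delta)D|Y'|\ge(1-20\delta)D(|X|-|Y'|).
\]
Otherwise, \eqref{mix} gives $e(X,Y')\le(D/2+2\sqrt s)|X|$, and so $e(X,Y)\ge D|X|/3\ge r(|X|-|Y'|)$. Hence an $r$-regular spanning subgraph $H$ exists.

By \eqref{mix}, a set $X$ of at most $4k/3$ vertices of $H$ spans at most $(D/3+\sqrt s)|X|$ edges. So at least $r|X|/4$ edges of $H$ leave it. Since $r\ge s/4$, the theorem of Brada\v c and Janzer applies with $\gamma=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygons}]
For $k\ge N/3$, use Lemma \ref{long}. For $n\le k<N/3$, take the cycle of length $2\lceil N/3\rceil$ given by the second part of that lemma, and a subpath of it of odd length $2k-2n+1$. Join the ends of this subpath by a path of length $2n-1$ whose interior avoids the cycle. The result is a $2k$-cycle in $\Gamma$.
\end{proof}

In the proof of Theorem \ref{main}, the factor $\ln\ln q$ arises because the reserve must have density a negative power of $\Delta$, while also satisfying \eqref{par}. Theorem \ref{almost} suggests that this factor is not needed.

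\begin{conjecture}
There is a constant $c>0$ such that $G\hookrightarrow\Pi$ whenever $v(G)\le N$, $e(G)\le M$ and $\Delta(G)\le c\ln q$, where $\Pi$ is a plane of order $q$ with $N$ points and $M$ lines.
\end{conjecture}

\end{document}
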